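\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\rt}{\mathbb{R}^{2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fish}{\mathcal{I}}
\newcommand{\g}{\Gamma^{\bm{\beta}}_2}
\newcommand{\br}{\bm{\rho}}
\newcommand{\be}{\bm{\eta}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Patlak-Keller-Segel system]{On the sub-critical Patlak-Keller-Segel system for several populations: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

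\subjclass[2020]{Primary: 35K40, 35A01, 35A02, Secondary: 35Q92}
\keywords{Multi-species chemotaxis; Patlak-Keller-Segel system; Free energy; Uniqueness}

\begin{abstract}
We give a short, self-contained proof of a theorem of Karmakar and Wolansky: for sub-critical masses, the planar Patlak-Keller-Segel system for several populations has a unique global weak solution, which has finite Fisher information and satisfies the free energy inequality. The entropy is bounded by cutting the densities at a height depending on the length scale. Regularity comes from one application of the Sobolev inequality, and uniqueness from one estimate in $L^4_tL^{4/3}_x$. No optimal transport, sharp functional inequality or smoothing estimate for weak solutions is used.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article concerns $n$ populations of cells in the plane, each moving by diffusion and along the gradients of chemicals that the populations emit. Their densities $\br=(\rho_1,\dots,\rho_n)$ solve the parabolic-elliptic Patlak-Keller-Segel system (PKS-system)
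\begin{equation}\label{kss}
\begin{cases}
\partial_t\rho_i=\Delta\rho_i-\sum_{j=1}^n a_{ij}\nabla\cdot(\rho_i\nabla u_j) & \text{in } \rt\times(0,\infty),\\
u_i=-\frac1{2\pi}\ln|\cdot|*\rho_i, & \\
\rho_i(\cdot,0)=\rho_i^0, & i\in I:=\{1,\dots,n\}.
\end{cases}
\end{equation}
The coefficient $a_{ij}$ measures the response of population $i$ to the chemical $u_j$. We assume $a_{ij}=a_{ji}\ge0$. The model goes back to \cite{Pa,KS} for one population and to \cite{W1} for several. For $n=1$, solutions with finite entropy and second moment are global when the mass is below $8\pi/a_{11}$, and they blow up when it is above this value \cite{BDP}.

Formally, the masses $\beta_i=\int\rho_i>0$ are constant in time, and $\frac{d}{dt}\F(\br)=-\D(\br)$, where the free energy and its dissipation are
\begin{align*}
\F(\br)&=\Ent(\br)+\sum_{i,j}\frac{a_{ij}}{4\pi}\iint\rho_i(x)\ln|x-y|\,\rho_j(y)\,dxdy,\qquad \Ent(\br)=\sum_i\int\rho_i\ln\rho_i\,dx,\\
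\D(\br)&=\sum_i\int\Big|\frac{\nabla\rho_i}{\rho_i}-\sum_ja_{ij}\nabla u_j\Big|^2\rho_i\,dx.
\end{align*}
We also need the positive part of the entropy, the second moment and the Fisher information:
\[
\Ent_+(\br)=\sum_i\int\rho_i\ln_+\rho_i\,dx,\qquad M_2(\br)=\sum_i\int|x|^2\rho_i\,dx,\qquad \Fish(\br)=\sum_i\int\frac{|\nabla\rho_i|^2}{\rho_i}\,dx.
\]
As usual, $\D$ and $\Fish$ are $+\infty$ unless every $\rho_i$ is in $W^{1,1}_{loc}$, and their integrands are $0$ on $\{\rho_i=0\}$, where $\nabla\rho_i=0$ a.e. Let $\g$ be the set of non-negative $\br\in L^1(\rt)^n$ with masses $\bm\beta$ and $\Ent_+(\br)+M_2(\br)<\infty$. The next two definitions are those of \cite{KW}.

\begin{Def}
The vector $\bm\beta$ is \emph{sub-critical} if
\[
\Lambda_J(\bm\beta):=8\pi\sum_{i\in J}\beta_i-\sum_{i,j\in J}a_{ij}\beta_i\beta_j>0\qquad\text{whenever }\emptyset\ne J\subset I.
\]
\end{Def}

\begin{Def}\label{weak}
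Let $\br^0\in\g$ and $0<T^*\le\infty$. A \emph{weak solution} of \eqref{kss} on $(0,T^*)$ is a curve $\br:[0,T^*)\to\g$, continuous in the sense of distributions, such that
\[
\sup_{0\le t\le T}\big(\Ent_+(\br(t))+M_2(\br(t))\big)+\int_0^T\D(\br(t))\,dt<\infty\qquad\text{for all }T<T^*
\]
and, for all $i\in I$ and $\xi\in C^2_c(\rt\times[0,T^*))$,
\begin{equation}\label{wf}
\int\xi(\cdot,0)\rho_i^0\,dx+\int_0^{T^*}\!\!\int\Big[\rho_i\partial_t\xi-\Big(\nabla\rho_i-\rho_i\sum_ja_{ij}\nabla u_j\Big)\cdot\nabla\xi\Big]dxdt=0.
\end{equation}
It is \emph{global} if $T^*=\infty$.
\end{Def}

Karmakar and Wolansky \cite{KW} constructed global weak solutions for all sub-critical masses. They use the minimizing movement scheme in Wasserstein space, together with flow interchange and De Giorgi's interpolation. He and Tadmor \cite{HT} carried the free energy method of \cite{BDP} over to systems under a somewhat different mass condition (see Remark \ref{signs}); two populations had been treated in \cite{EVC}. Both \cite{KW} and \cite{HT} bound the entropy through the logarithmic Hardy-Littlewood-Sobolev (HLS) inequality for systems \cite{CSW,SW}. For uniqueness, the standard route is that of Ega\~na Fern\'andez and Mischler \cite{EM}. It uses DiPerna-Lions renormalization and smoothing estimates to prove $t^{1/4}\|\rho(t)\|_{4/3}\to0$ as $t\to0$, and then an argument of Ben-Artzi \cite{BA}. This route is sketched for systems in \cite{KW}, and the recent work \cite{LM} still relies on it for planar data of finite energy. For $n=1$, Fournier and Tardy \cite{FT} have a simple existence proof by a two-particle moment. It yields measure solutions, without the free energy inequality or uniqueness.

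We keep the outline of \cite{BDP}, which is to regularize the kernel and pass to the limit. The simplification lies in three steps.

\emph{The entropy bound} (Lemma \ref{coercive}). At the length scale $r$, the parts of the densities below the height $r^{-2\theta}$, $\theta<1$, hardly interact. The remaining parts have masses at most $\beta_i$, and sub-criticality applies to these masses directly. Integration in $r$ gives the weak form of the inequality of \cite{CSW,SW} that is needed. Cutting a function at a variable height is a classical device from real interpolation; compare also the layer cake proof of the HLS inequality in \cite[Section 4.3]{LL}.

\emph{The regularity} (Lemma \ref{dissipation}). The short-range part $h_i$ of the potential acting on $\rho_i$ is bounded, and $\D$ controls the $L^1$ norm of $\nabla(\rho_ie^{-h_i})$. The Sobolev inequality then bounds $\rho_i$ in $L^2$. The resulting estimate is that of \cite[Lemma 2.2]{EM} and \cite[Section 8]{KW}, where it is derived by expanding $\D$ and absorbing a term. The present argument needs no prior knowledge that the terms are finite. The weighted density is a form of the Slotboom variable of semiconductor theory, and the boundedness of potentials of $L\log L$ densities is classical \cite{Stp}.

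\emph{Uniqueness} (Section \ref{last}). Every weak solution belongs to $L^4_tL^{4/3}_x$, a fact already contained in \cite[Lemma 2.4]{EM} for $n=1$. We observe that this is enough: the HLS inequality in the \emph{time} variable closes the estimate for the difference of two solutions. This is the method of Fabes, Jones and Rivi\`ere \cite{FJR} for the Navier-Stokes equations; see \cite{KSY} for related uniqueness classes in chemotaxis. It makes renormalization and smoothing unnecessary.

\subsection{Main results}
The following statement is \cite[Theorem 1.3]{KW}, with uniqueness understood in the whole class of Definition \ref{weak}. Only the proof is new.

\begin{Th}\label{main}
Let $\bm\beta$ be sub-critical and $\br^0\in\g$. Then \eqref{kss} has a global weak solution $\br$ with the following properties, for every $T>0$.
\begin{itemize}
\item[(a)] $\br\in L^2(\rt\times(0,T))^n\cap L^1(0,T;W^{1,1}(\rt))^n$ and $\int_0^T\Fish(\br(t))\,dt<\infty$.
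\item[(b)] $\F(\br(T))+\int_0^T\D(\br(t))\,dt\le\F(\br^0)$.
\item[(c)] Every weak solution with initial datum $\br^0$ coincides with $\br$ on its interval of existence.
\end{itemize}
\end{Th}

Section \ref{prelim} contains the estimates on the kernel and the free energy. The approximate solutions are built in Section \ref{scheme} and estimated in Section \ref{estimates}. Section \ref{limit} proves existence and (a), and Section \ref{last} proves (b) and (c). The textbook results (A1)--(A5) that we use are stated in the Appendix.

\section{Notations and Preliminaries}\label{prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\rt)$, $\|\br\|_p=\sum_i\|\rho_i\|_p$, and $G_t$ for the heat kernel. For $L>0$ let
\[
\Gamma(L)=\{\br\in\g:\ \Ent_+(\br)+M_2(\br)\le L\}.
\]
Constants $C$ depend on $(a_{ij})$ and $\bm\beta$, and subscripts indicate further dependence.

\subsection{Regularized kernels}
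For $0\le\e\le1$ put $K_\e(z)=-\frac1{4\pi}\ln(|z|^2+\e^2)$, and define the potentials and fluxes
\[
v_{\e,i}[\br]=\sum_ja_{ij}K_\e*\rho_j,\qquad q_{\e,i}[\br]=\nabla\rho_i-\rho_i\nabla v_{\e,i}[\br].
\]
We omit $[\br]$ when no confusion can arise. Set
\[
\W_\e(\br)=\frac12\sum_i\int\rho_iv_{\e,i},\qquad \F_\e=\Ent-\W_\e,\qquad \D_\e(\br)=\sum_i\int\frac{|q_{\e,i}|^2}{\rho_i},
\]
with the same conventions as for $\D$. Thus $\F_0=\F$ and $\D_0=\D$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{flux}
\|q_{\e,i}\|_1^2\le\beta_i\D_\e(\br).
\end{equation}
Since $|\nabla K_\e(z)|\le1/|z|$, (A1) and H\"older's inequality give
\begin{equation}\label{hls}
\|\nabla v_{\e,i}[\br]\|_4\le C\|\br\|_{4/3},\qquad \|\br\|_{4/3}^2\le\|\br\|_1\|\br\|_2,
\end{equation}
for $\br$ of any sign. Finally, let $S(z)=\frac1{4\pi}\ln(1+|z|^{-2})$. Then $S\in L^2$, while $\nabla S$ and $S/|z|$ are in $L^1$. For $0<\delta\le1$ we have $K_0-K_\delta=S(\cdot/\delta)$, so
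\begin{equation}\label{kernel}
0\le K_0-K_\delta\le S,\qquad\|K_0-K_\delta\|_2=C\delta,\qquad\|\nabla(K_0-K_\delta)\|_1=C\delta.
\end{equation}

\begin{Lem}\label{bounded}
If $\br\in\Gamma(L)$, then $\|S*\rho_j\|_\infty\le C_L$ for all $j$.
\end{Lem}

\begin{proof}
Let $s\ge0$. According as $s>1/|z|$ or $s\le1/|z|$, the product $sS(z)$ is at most $\frac s{4\pi}\ln(1+s^2)$ or $S(z)/|z|$. Take $s=\rho_j(x-z)$, use $\ln(1+s^2)\le1+2\ln_+s$, and integrate in $z$.
\end{proof}

\subsection{Properties of the free energy functional}
Young's inequality $s\ln s+rs+e^{-r-1}\ge0$, used with $r=|x|^2$ on $\{\rho_i<1\}$, gives
\begin{equation}\label{negative}
\Ent(\br)\ge\Ent_+(\br)-M_2(\br)-C.
\end{equation}
Together with Lemma \ref{bounded} and $K_0=K_1+S$, this shows that $\F$ is finite on $\g$. The next lemma is the only place where sub-criticality is used.

\begin{Lem}\label{coercive}
If $\bm\beta$ is sub-critical, there is $\gamma>0$ such that
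\[
\gamma\,\Ent_+(\br)\le\F_\e(\br)+C\big(1+M_2(\br)\big)\qquad\text{for all }\br\in\g,\ 0\le\e\le1.
\]
\end{Lem}

\begin{proof}
By sub-criticality there is $\kappa\in(0,1)$ such that
\begin{equation}\label{box}
\sum_{i,j}a_{ij}m_im_j\le8\pi\kappa\sum_im_i
\end{equation}
at each vertex $m$ of the box $\prod_i[0,\beta_i]$. The left side minus the right side is convex in each $m_i$ separately, because $a_{ii}\ge0$. Hence \eqref{box} holds on the whole box.

Fix $\theta\in(\kappa,1)$. For $0<r<1$ let $m_i(r)\in[0,\beta_i]$ be the mass of $\rho_i$ on the set $\{\rho_i>r^{-2\theta}\}$. The pairs $(x,y)$ with $|x-y|<r$ and $\rho_i(x)\le r^{-2\theta}$ contribute at most $\pi r^{2-2\theta}\beta_j$ to $\iint\rho_i(x)\rho_j(y)$, and likewise with the roles exchanged. All other pairs contribute at most $m_i(r)m_j(r)$. So \eqref{box} gives
\begin{equation}\label{scale}
\sum_{i,j}a_{ij}\iint_{|x-y|<r}\rho_i(x)\rho_j(y)\,dxdy\le8\pi\kappa\sum_im_i(r)+Cr^{2-2\theta}.
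\end{equation}
Now
\[
2\pi K_\e(z)\le\ln_+\frac1{|z|}=\int_0^1\mathbf 1_{\{|z|<r\}}\frac{dr}r,\qquad\int_0^1m_i(r)\frac{dr}r=\frac1{2\theta}\int\rho_i\ln_+\rho_i .
\]
Integrating \eqref{scale} against $dr/(4\pi r)$ therefore yields $\W_\e(\br)\le\frac\kappa\theta\Ent_+(\br)+C$. By \eqref{negative}, the lemma holds with $\gamma=1-\kappa/\theta$.
\end{proof}

By (A4), $\Gamma(L)$ is weakly sequentially compact in $L^1$; it is weakly closed because it is convex and, by Fatou's lemma, closed. If $\br^m\rightharpoonup\br$ in $\Gamma(L)$, the product measures converge narrowly and have bounded second moments. Hence
\begin{equation}\label{product}
\iint\phi(x,y)\rho_i^m(x)\rho_j^m(y)\,dxdy\to\iint\phi(x,y)\rho_i(x)\rho_j(y)\,dxdy
\end{equation}
for every continuous $\phi$ of at most linear growth.

\begin{Lem}\label{lsc}
Let $\br^m\in\Gamma(L)$ converge weakly in $L^1$ to $\br$, and let $\e_m\to0$. Then
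\[
\W_{\e_m}(\br^m)\to\W_0(\br)\qquad\text{and}\qquad\Ent(\br)\le\liminf_m\Ent(\br^m).
\]
\end{Lem}

\begin{proof}
Let $\be\in\Gamma(L)$ and $0<\delta<1$. The restriction of $\eta_i$ to $\{\eta_i>1/\delta\}$ has $L^1$ norm at most $L/|\ln\delta|$, and the rest of $\eta_i$ has $L^2$ norm at most $(\beta_i/\delta)^{1/2}$. By Lemma \ref{bounded} and \eqref{kernel},
\[
0\le\int\eta_i\,(K_0-K_\delta)*\eta_j\le\frac{C_L}{|\ln\delta|}+C\delta^{1/2}.
\]
Thus $\W_\delta\to\W_0$ uniformly on $\Gamma(L)$. Since $\W_\delta(\br^m)\to\W_\delta(\br)$ for each $\delta>0$ by \eqref{product}, the first claim follows.

The functional $\sum_i\int(\rho_i\ln\rho_i+|x|\rho_i+e^{-|x|-1})$ has a non-negative convex integrand, so it is weakly lower semicontinuous. Its linear part converges by \eqref{product}. This proves the second claim.
\end{proof}

\section{The Approximation Scheme}\label{scheme}

Fix $\br^0\in\g$. For $0<\e\le1$ we consider, as \cite{FT} does for $n=1$, the problem
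\begin{equation}\label{approx}
\partial_t\rho_{\e,i}=\nabla\cdot q_{\e,i}[\br_\e],\qquad\rho_{\e,i}(0)=G_\e*\rho_i^0,\qquad i\in I.
\end{equation}
Its solvability is standard, and we include the argument for completeness.

\begin{Prop}\label{existence}
Problem \eqref{approx} has a global classical solution $\br_\e(t)\in\g$, and for all $t\ge0$
\begin{equation}\label{identity}
M_2(\br_\e(t))\le M_2(\br_\e(0))+Ct,\qquad\F_\e(\br_\e(t))+\int_0^t\D_\e(\br_\e(s))\,ds=\F_\e(\br_\e(0)).
\end{equation}
\end{Prop}

\begin{proof}
We drop the index $\e$ from $\br_\e$, $v_{\e,i}$ and $q_{\e,i}$.

\smallskip\noindent{\bf Step 1: existence.} Let $E_k$ be the Banach space with norm $\sum_{|\alpha|\le k}\|(1+|x|^2)\partial^\alpha f\|_1$. The initial data lie in $E_4$, and the heat semigroup is strongly continuous on this space. All derivatives of $K_\e$ of positive order are bounded. Hence, for $0<t\le T$,
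\[
\|\nabla G_t*f\|_{E_4}\le C_Tt^{-1/2}\|f\|_{E_4},\qquad\|f\,(\nabla K_\e*g)\|_{E_4}\le C_\e\|f\|_{E_4}\|g\|_1.
\]
The contraction principle gives a maximal solution $\br\in C([0,T_\e);E_4^n)$ of
\[
\rho_i(t)=G_t*\rho_i(0)-\int_0^t\nabla G_{t-s}*(\rho_i\nabla v_i)(s)\,ds,
\]
whose norm $y(t)$ in $E_4^n$ is unbounded if $T_\e<\infty$. It solves \eqref{approx}, so $\br\in C^1([0,T_\e);E_2^n)$ and the masses are conserved. By (A2) it is a classical solution, bounded on compact time intervals, and by (A5) it is non-negative. Thus $\|\br(t)\|_1$ is constant, and for $t<\min(T,T_\e)$
\[
y(t)\le C_Ty(0)+C_{\e,T}\int_0^t(t-s)^{-1/2}y(s)\,ds.
\]
Multiplying by $e^{-\mu t}$ with $\mu$ large and absorbing the integral shows that $y$ stays bounded. Hence $T_\e=\infty$.

\smallskip\noindent{\bf Step 2: proof of \eqref{identity}.} The regularity just obtained justifies the integrations by parts below. By symmetry of $(a_{ij})$,
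\[
\frac d{dt}M_2(\br)=4\sum_i\beta_i+\sum_{i,j}a_{ij}\iint(x-y)\cdot\nabla K_\e(x-y)\,\rho_i(x)\rho_j(y)\,dxdy\le C,
\]
and $\frac d{dt}\W_\e(\br)=-\sum_i\int\nabla v_i\cdot q_i$. For the entropy, let $\Phi_\sigma(s)=\int_0^s(1+\ln(r+\sigma))\,dr$, which decreases to $s\ln s$ as $\sigma\downarrow0$. Then
\[
\frac d{dt}\int\Phi_\sigma(\rho_i)=-\int\frac{|\nabla\rho_i|^2}{\rho_i+\sigma}+\int\frac{\rho_i}{\rho_i+\sigma}\nabla\rho_i\cdot\nabla v_i.
\]
Integrate in time and let $\sigma\downarrow0$, using dominated convergence in the last term and monotone convergence in the others. The result is $\Ent(\br(t))-\Ent(\br(0))=-\sum_i\int_0^t\int\rho_i^{-1}\nabla\rho_i\cdot q_i$. Subtracting the increment of $\W_\e$ gives the identity in \eqref{identity}.
\end{proof}

\section{A priori Estimates and Regularity}\label{estimates}

\subsection{A priori estimates}
From now on $\bm\beta$ is sub-critical and $\e$ runs through a sequence tending to $0$. By Jensen's inequality, convolution with $G_\e$ increases neither $\Ent$ nor $\Ent_+$, and it adds $4\e\sum_i\beta_i$ to $M_2$. So the data $\br_\e(0)$ lie in a fixed set $\Gamma(L)$. They converge to $\br^0$ in $L^1$, and Lemma \ref{lsc} gives
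\begin{equation}\label{initial}
\limsup_{\e\to0}\F_\e(\br_\e(0))\le\F(\br^0).
\end{equation}
Combining \eqref{identity}, \eqref{initial} and Lemma \ref{coercive}, we find for each $T$ a number $L(T)$, independent of $\e$, such that
\begin{equation}\label{apriori}
\br_\e(t)\in\Gamma(L(T))\quad\text{for }0\le t\le T,\qquad\int_0^T\D_\e(\br_\e(t))\,dt\le L(T).
\end{equation}

\subsection{Regularity}
The next lemma holds for arbitrary masses. It will be applied both to the approximations and to general weak solutions.

\begin{Lem}\label{dissipation}
For $\br\in\Gamma(L)$ and $0\le\e\le1$,
\[
\|\br\|_2^2+\Fish(\br)\le C_L\big(1+\D_\e(\br)\big).
\]
\end{Lem}

\begin{proof}
Assume $\D_\e(\br)<\infty$, and let $h_i=v_{\e,i}-v_{1,i}$. Since $0\le K_\e-K_1\le S$, Lemma \ref{bounded} gives $\|h_i\|_\infty\le C_L$. Moreover $\nabla h_i\in L^1$ by \eqref{kernel}, and $\|\nabla v_{1,i}\|_\infty\le C$ because $\nabla K_1$ is bounded. By \eqref{flux},
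\[
\nabla\rho_i-\rho_i\nabla h_i=q_{\e,i}+\rho_i\nabla v_{1,i}\in L^1,
\]
so the product rule (A3) applies and gives
\[
\nabla(\rho_ie^{-h_i})=e^{-h_i}\big(q_{\e,i}+\rho_i\nabla v_{1,i}\big).
\]
Thus $\rho_ie^{-h_i}\in W^{1,1}(\rt)$. By the Sobolev inequality (A2) and \eqref{flux},
\[
\|\rho_i\|_2\le C_L\|\nabla(\rho_ie^{-h_i})\|_1\le C_L\big(\D_\e(\br)^{1/2}+1\big).
\]
Finally, by \eqref{hls},
\[
\Fish(\br)\le2\D_\e(\br)+2\sum_i\|\rho_i\|_2\|\nabla v_{\e,i}\|_4^2\le2\D_\e(\br)+C\|\br\|_2^2.\qedhere
\]
\end{proof}

In particular, by \eqref{apriori},
\begin{equation}\label{l2}
\sup_\e\int_0^T\|\br_\e(t)\|_2^2\,dt<\infty.
\end{equation}

\section{Convergence of the Scheme}\label{limit}

\subsection{Convergence of the densities}
For $\psi\in C_c^\infty(\rt)$ and $0\le s\le t\le T$, \eqref{approx}, \eqref{flux} and \eqref{apriori} give
\[
\Big|\int\psi\,\big(\rho_{\e,i}(t)-\rho_{\e,i}(s)\big)\Big|\le\|\nabla\psi\|_\infty\big(\beta_iL(T)(t-s)\big)^{1/2}.
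\]
Apply the Arzel\`a-Ascoli theorem and a diagonal argument to a countable set of such $\psi$ that is dense in $C_0(\rt)$. Since $\Gamma(L(T))$ is weakly compact, we obtain one subsequence along which
\begin{equation}\label{conv}
\br_\e(t)\rightharpoonup\br(t)\quad\text{weakly in }L^1\text{ for every }t\ge0.
\end{equation}
The limit is weakly continuous in $t$, starts at $\br^0$, and lies in $\Gamma(L(T))$ for $t\le T$. By \eqref{l2} it belongs to $L^2(\rt\times(0,T))^n$.

\subsection{Convergence of the drift}
Fix $i$, $T$ and a bounded continuous vector field $\zeta$ on $\rt\times[0,T]$. For a curve $\be\in L^2(\rt\times(0,T))^n$ with values in $\g$, set
\[
B_\delta(\be)=\int_0^T\!\!\int\eta_i\,\zeta\cdot\nabla v_{\delta,i}[\be]\,dxdt,\qquad0\le\delta\le1.
\]
The integral converges by \eqref{hls}. Young's convolution inequality and \eqref{kernel} give
\[
|B_\delta(\be)-B_0(\be)|\le C\delta\|\zeta\|_\infty\int_0^T\|\be\|_2^2\,dt.
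\]
For fixed $\delta>0$ the kernel $\nabla K_\delta$ is bounded and continuous, so $B_\delta(\br_\e)\to B_\delta(\br)$ by \eqref{product} and dominated convergence in $t$. In view of \eqref{l2}, letting first $\e\to0$ and then $\delta\to0$ proves
\begin{equation}\label{drift}
B_\e(\br_\e)\to B_0(\br).
\end{equation}

\subsection{Passing to the limit}
By \eqref{conv} and \eqref{drift}, the flux $q_{\e,i}[\br_\e]$ converges in distributions to $q_i:=\nabla\rho_i-\rho_i\nabla v_{0,i}[\br]$. Let $d=\liminf_{\e\to0}\int_0^T\D_\e(\br_\e)\,dt$, which is finite by \eqref{apriori}. For $\zeta_1,\dots,\zeta_n\in C_c^\infty(\rt\times(0,T);\rt)$, apply the Cauchy-Schwarz inequality to $\sum_i\int_0^T\int q_{\e,i}\cdot\zeta_i$ and let $\e\to0$. This gives
\[
\Big|\sum_i\langle q_i,\zeta_i\rangle\Big|^2\le d\sum_i\int_0^T\!\!\int|\zeta_i|^2\rho_i\,dxdt.
\]
By the Riesz representation theorem, $q_i=\rho_ib_i$ for vector fields $b_i$ with $\sum_i\int_0^T\int|b_i|^2\rho_i\le d$. In particular $q_i$ is integrable on $\rt\times(0,T)$, and so is $\rho_i\nabla v_{0,i}$ by \eqref{hls}. Hence $\rho_i\in L^1(0,T;W^{1,1}(\rt))$ and
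\begin{equation}\label{lscD}
\int_0^T\D(\br)\,dt\le\liminf_{\e\to0}\int_0^T\D_\e(\br_\e)\,dt<\infty.
\end{equation}
For $\xi\in C_c^2(\rt\times[0,\infty))$, \eqref{conv} and \eqref{drift} allow us to let $\e\to0$ in
\[
\int\xi(\cdot,0)\rho_{\e,i}(0)\,dx+\int_0^\infty\!\!\int\rho_{\e,i}\big(\partial_t\xi+\Delta\xi+\nabla v_{\e,i}[\br_\e]\cdot\nabla\xi\big)\,dxdt=0.
\]
After an integration by parts, the limit is \eqref{wf}. So $\br$ is a global weak solution. Lemma \ref{dissipation} with $\e=0$ and \eqref{lscD} give $\int_0^T\Fish(\br)\,dt<\infty$. This proves existence and Theorem \ref{main}(a).

\section{Free Energy Inequality and Uniqueness}\label{last}

\begin{proof}[\bf Proof of Theorem \ref{main}(b)]
By \eqref{conv} and Lemma \ref{lsc}, $\F(\br(T))\le\liminf_{\e\to0}\F_\e(\br_\e(T))$. Add \eqref{lscD}, and use \eqref{identity} and \eqref{initial}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(c)]
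Let $\br$ and $\tilde\br$ be weak solutions on $(0,T^*)$ with the same initial datum, and let $T<T^*$. By Lemma \ref{dissipation} both belong to $L^2(\rt\times(0,T))^n$. Hence, by \eqref{hls},
\[
N(t):=\|\br(t)\|_{4/3}+\|\tilde\br(t)\|_{4/3}\quad\text{belongs to }L^4(0,T).
\]
Put $\bm w=\br-\tilde\br$ and $y(t)=\|\bm w(t)\|_{4/3}\le N(t)$. The difference of the drift terms is
\[
f_i=w_i\nabla v_{0,i}[\br]+\tilde\rho_i\nabla v_{0,i}[\bm w],
\]
and $\|f_i(t)\|_1\le CN(t)y(t)$ by H\"older's inequality and \eqref{hls}.

Subtracting the two weak formulations gives $\int_0^T\int[w_i(\partial_t\xi+\Delta\xi)+f_i\cdot\nabla\xi]=0$. Given $\varphi\in C_c^\infty(\rt\times(0,T))$, take $\xi(s)=\int_s^TG_{t-s}*\varphi(t)\,dt$. This function is smooth with bounded derivatives, vanishes near $s=T$, and solves $\partial_s\xi+\Delta\xi=-\varphi$. Since $w_i$ and $f_i$ are integrable, a cut-off in $x$ shows that it is admissible. As $\varphi$ is arbitrary, we obtain Duhamel's formula
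\[
w_i(t)=-\int_0^t\nabla G_{t-s}*f_i(s)\,ds\qquad\text{for a.e. }t.
\]
Because $\|\nabla G_t\|_{4/3}=Ct^{-3/4}$, it follows that
\begin{equation}\label{volterra}
y(t)\le C\int_0^t(t-s)^{-3/4}N(s)y(s)\,ds\qquad\text{for a.e. }t.
\end{equation}
Let $t_0\in[0,T]$ be the largest time such that $y=0$ a.e. on $(0,t_0)$, and suppose $t_0<T$. For $t_1\in(t_0,T)$, \eqref{volterra} and the one-dimensional case of (A1) give
\[
\|y\|_{L^4(t_0,t_1)}\le C\|Ny\|_{L^2(t_0,t_1)}\le C\|N\|_{L^4(t_0,t_1)}\|y\|_{L^4(t_0,t_1)}.
\]
If $t_1$ is close to $t_0$, then $C\|N\|_{L^4(t_0,t_1)}<1$, so $y=0$ a.e. on $(0,t_1)$. This contradicts the choice of $t_0$. Hence $\br(t)=\tilde\br(t)$ for a.e. $t\le T$, and by continuity for every $t\le T$.
\end{proof}

\begin{Rem}\label{signs}
The sign of the coefficients was used only in Lemma \ref{coercive}. Since $-K_\e(z)\le|z|^2$, a negative $a_{ij}$ contributes at most $CM_2(\br)$ to $\W_\e(\br)$, which does not affect that lemma. Theorem \ref{main} therefore holds for every symmetric matrix, provided $\bm\beta$ is sub-critical for its entrywise positive part. The existence theorem \cite[Theorem 1.1]{HT} assumes in addition that $\sum_{i,j\in J}(a_{ij})_+\beta_i\beta_j/\sum_{i\in J}\beta_i$ has a strict maximum at $J=I$. That paper also proves smoothness, the energy equality and decay, which we do not discuss.
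\end{Rem}

\section{Appendix}

We have used the following classical results, none of them with a sharp constant.

\begin{itemize}
\item[(A1)] \emph{HLS inequality} \cite[Theorem 4.3]{LL}. If $0<\lambda<k$, $1<p<r<\infty$ and $\frac1p+\frac\lambda k=1+\frac1r$, then
\[
\big\||x|^{-\lambda}*f\big\|_{L^r(\mathbb R^k)}\le C\|f\|_{L^p(\mathbb R^k)}.
\]
We need the cases $(k,\lambda,p,r)=(2,1,\frac43,4)$ and $(1,\frac34,2,4)$.

\item[(A2)] \emph{Sobolev inequalities} \cite[Chapter 9]{Br}. We have $\|f\|_2\le\|\nabla f\|_1$ on $W^{1,1}(\rt)$. Functions in $W^{2,1}(\rt)$ are continuous and satisfy $\|f\|_\infty\le\|\partial_1\partial_2f\|_1$, as one sees by integrating in both variables.

\item[(A3)] \emph{Product rule} \cite[(7.18)]{GT}. If $f,g\in W^{1,1}_{loc}$, and if $fg$ and $f\nabla g+g\nabla f$ are locally integrable, then $\nabla(fg)=f\nabla g+g\nabla f$.

\item[(A4)] \emph{Dunford-Pettis theorem} \cite[Theorem 4.30]{Br}. A bounded, uniformly integrable and tight subset of $L^1(\rt)$ is relatively weakly compact. This applies when $\int|f|(1+|x|^2+\ln_+|f|)$ is bounded on the set.

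\item[(A5)] \emph{Maximum principle} \cite[Chapter 2, Section 4]{Fr}. Let $b$ and $c$ be bounded and continuous on $\rt\times[0,T]$. A bounded classical solution of $\partial_tf=\Delta f+b\cdot\nabla f+cf$ with $f(\cdot,0)\ge0$ is non-negative.
\end{itemize}

\end{document}
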